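\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\partial}
\newcommand{\ot}{\otimes}
\newcommand{\La}{\Lambda}
\newcommand{\Tan}{\mathop{\rm Tan}\nolimits}
\newcommand{\pf}{\centerline{\bf Proof:}\medskip}
\newcommand{\epf}{\hfill$\Box$\medskip}

\begin{document}

\title{Dispersionless integrable systems and\\ involutive curve structures of arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

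\begin{abstract}
A curve structure on a manifold $M$ of dimension $n\ge4$ is a field of smooth, linearly normal curves in $\PP T^*M$. In genus zero this is $GL(2)$ geometry. Ferapontov and Kruglikov proved that involutive $GL(2)$ structures solve a dispersionless integrable system and depend on $2n-4$ functions of 3 variables. We study curves of arbitrary genus $g$.

For nonspecial curves, the involutivity conditions form a system with a dispersionless Lax representation which passes Cartan's test. Its general solution depends on $2n+4g-4$ functions of 3 variables. For special curves, functions of 3 variables never occur. For canonical curves of gonality at least five, the freedom is exactly $2g-2$ functions of 2 variables.

For a general canonical curve of genus $g\ge18$ we find all involutive structures. Each is the deformation space of the curve in a holomorphic symplectic surface, and therefore has a prepotential. The corresponding statement in genus four is false.
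\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Curve structures}

Let $M$ be a complex manifold of dimension $n\ge4$. A {\it curve structure} on $M$ is a submanifold $Z\subset\PP T^*M$ such that $\pi:Z\to M$ is a proper submersion whose fibres $C_x$ are connected curves not contained in hyperplanes. We write $g$, $d$ and $K$ for the genus, the degree and the canonical bundle of a fibre, and we set $L=\OO(1)$.

Tangent vectors are linear forms on $T_x^*M$, so $T_xM\subset H^0(C_x,L)$. Throughout the paper the curves are {\it linearly normal}, that is, $T_xM=H^0(C_x,L)$. A curve is {\it nonspecial} if $H^1(L)=0$, in which case $d=n+g-1$. Otherwise it is {\it special}. Locally, $Z$ is given by a 1-form $\omega(\lambda)$ on $M$, defined up to scale, which depends on a parameter $\lambda$ on the curve. Such structures have several sources.

\smallskip
\noindent{\bf $GL(2)$ geometry}: For $g=0$ the fibres are rational normal curves. This case occurs in the theory of exotic holonomy \cite{Br} and on solution spaces of ODEs with vanishing W\"unschmann invariants \cite{Kry}.

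\smallskip
\noindent{\bf Dispersionless hierarchies}: Ferapontov and Kruglikov \cite{FK1} identified the characteristic varieties of several hierarchies with $GL(2)$ structures. They also noted that the Pfaff-Toda hierarchy gives a field of elliptic curves, and left the geometry of such fields open. Further hierarchies with elliptic curves are discussed in \cite{SZ}. Curves of any genus underlie the Whitham hierarchies \cite{Kri}.

\smallskip
\noindent{\bf Deformation theory}: A complete family of curves in a surface, or of Legendrian curves in a contact threefold \cite{Br,Me}, carries a curve structure whenever the relevant line bundle is very ample.

\subsection{Involutive curve structures and their functional freedom}\label{sec:inv}

We use the terminology of \cite{Kry,FK1}. The kernels of the covectors $\omega(\lambda)$ are called {\it $\alpha$-hyperplanes}. An {\it $\alpha$-manifold} is a hypersurface whose tangent spaces are $\alpha$-hyperplanes.

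\medskip
\noindent{\bf Definition.} A curve structure is {\it involutive} if each $\alpha$-hyperplane is a tangent space of an $\alpha$-manifold.
\medskip

Equivalently, the cone over $Z$ is coisotropic in $T^*M$ (Section \ref{sec:par}). This is the basic property of characteristic varieties of compatible systems \cite{GQS}.

Fix $o\in M$, put $V=T_oM$, and fix a curve $C\subset\PP(V^*)$. In a coordinate chart, a curve structure is a map $u$ from $M$ to the Hilbert scheme of curves in $\PP(V^*)$. Involutivity is a first-order system $\E$ for $u$. Let $\E_k(C)$ be the algebraic set of $k$-jets at $o$, with $u(o)=C$, that satisfy $\E$ and its derivatives up to order $k-1$. Let $G_k$ be the group of $(k+1)$-jets of biholomorphisms that fix $o$ and have identity differential there. It acts freely on $\E_k(C)$ (Lemma \ref{L1}), so the number of moduli of $k$-jets is
$$
N_k=\dim\E_k(C)-\dim G_k .
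$$
We say that involutive structures with fibre $C$ {\it depend on $r$ functions of $m$ variables} if $N_k=r\,k^m/m!+O(k^{m-1})$. They depend {\it at most on functions of $m$ variables} if $N_k=O(k^m)$. Whenever we give an exact count, it is attained by convergent structures.

The main theorem of \cite{FK1} gives $2n-4$ functions of 3 variables for $g=0$. This count had been announced by Bryant, who proved it for $n=4$ in \cite{Br}. The theory was extended to rational normal scrolls in \cite{FK2}. Coisotropic deformations of particular affine curves, including elliptic ones, were studied by Konopelchenko and Ortenzi \cite{KO}. Flatness theorems for isotrivial cone structures in the tangent bundle are proved in \cite{FH,FrK}. In the present paper the curves may vary in moduli.

\subsection{Summary of the main results}

Section \ref{sec:ex} contains examples. In Section \ref{sec:gen} we write down the system $\E$ and its Lax representation (Theorem \ref{T1}). Theorem \ref{T2} shows that for nonspecial curves $\E$ is in involution, and computes $N_k$ for all $k$. For $g=0$ this recovers the count of \cite{FK1} without computer algebra. Special curves are treated in Section \ref{sec:sp}. With $A=K\ot L^{-1}$, the counts are as follows.

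\begin{center}
\begin{tabular}{l|l|c}
Curve $C\subset\PP^{n-1}$ & Functional freedom & Theorem\\ \hline
nonspecial & $2n+4g-4$ functions of 3 variables & \ref{T2}\\
special & at most functions of 2 variables & \ref{T3}\\
canonical, gonality $\ge5$ & $2g-2$ functions of 2 variables & \ref{T4}\\
3-very ample, $|A|$ free, $A\ne\OO$ & at most functions of 1 variable & \ref{T3}\\
3-very ample, $|A|$ an immersion & finitely many constants & \ref{T3}
\end{tabular}
\end{center}

Here {\it free} means without base points, and {\it 3-very ample} means that every effective divisor of degree four spans a $\PP^3$. In particular, functions of 3 variables occur if and only if the curve is nonspecial.

Theorem \ref{T5} is a classification. If $C$ is a canonical curve with surjective second Gaussian map, then every involutive structure with fibre $C$ is the deformation space of $C$ in a symplectic surface. By \cite{CCM}, this applies to a general curve of any genus $g\ge18$. The closest earlier result known to us is due to Hurtubise \cite{Hu}, who recovers a symplectic surface from an integrable system of Jacobians satisfying a rank condition. In Theorem \ref{T5} no symplectic structure is given in advance.

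All results are local on $M$. We often omit the sign $\ot$ between line bundles.

\section{Examples of involutive curve structures}\label{sec:ex}

\subsection{Elliptic quartics}

For $n=4$ and $g=1$ the curves are intersections of two quadrics, $Q_1(x,p)=Q_2(x,p)=0$, as in the Pfaff-Toda hierarchy. Involutivity means that the Poisson bracket $\{Q_1,Q_2\}$, a cubic in $p$, lies in the ideal $(Q_1,Q_2)$. These are 12 first-order equations for the 16 functions that determine the pencil. By Theorem \ref{T2} they are in involution, and their solutions depend on 8 functions of 3 variables modulo diffeomorphisms. Elliptic normal curves in dimension $n$ give $2n$ functions of 3 variables.

\subsection{Curves in a surface}\label{sec:surf}

Let $M$ be a smooth family of compact curves $C_x$ in a complex surface $\Sigma$, not necessarily compact. Suppose that the normal bundles $L$ are very ample and that the family is complete, $T_xM=H^0(C_x,L)$. Then $C_x$ embeds in $\PP T_x^*M$. The resulting structure is involutive, since the curves through a fixed point of $\Sigma$ form an $\alpha$-manifold.

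If $\Sigma$ has a symplectic form $\Omega$, then $L=K$ and the curves are canonical. We recall the construction of the prepotential \cite{DM,Hi}. Pull $\Omega$ back to $Z$ and integrate it over a symplectic basis $A_i,B_i$ of $H_1(C_x,\mathbb Z)$. This gives closed 1-forms $dx^i$, $db_i$ on $M$. The $x^i$ are coordinates, and $\p/\p x^i$ corresponds to the normalised Abelian differential $\omega_i$. The matrix $\p b_j/\p x^i$ is the period matrix, hence symmetric. Thus, for some function $F$,
\begin{equation}\label{prep}
\omega=\sum_{i=1}^g\omega_i\,dx^i,\qquad \frac{\p^2F}{\p x^i\p x^j}=\oint_{B_j}\omega_i .
\end{equation}
If all $C_x$ are isomorphic, the $\omega_i$ do not depend on $x$. The structure is then {\it flat}, that is, translation invariant in suitable coordinates.

\subsection{A left-invariant structure in genus four}\label{sec:g4}

Let $M=SL(2,\C)\times\C$. On the dual of its Lie algebra take a nondegenerate quadratic Casimir $Q_2$ and a general cubic $Q_3$. The curve $Q_2=Q_3=0$ is canonical of genus 4. Its left translates form an involutive structure, because $\{Q_2,Q_3\}=0$.

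This structure is not flat. The curve has finitely many automorphisms, so flatness would give a left-invariant coframe of the form $f\,dx^i$. Every left-invariant 1-form $\vartheta$ would then satisfy $\vartheta\wedge d\vartheta=0$, which is false on $SL(2,\C)$. All fibres are isomorphic, so by Section \ref{sec:surf} the structure does not come from a symplectic surface.

\section{General involutive curve structures}\label{sec:gen}

\subsection{Parametrisation and Lax representation}\label{sec:par}

Let $\theta$ be the tautological $L$-valued 1-form on $Z$. Near any point of $Z$ we can choose coordinates in which
$$
\theta=\omega(\lambda)=dx^1+\lambda\,dx^2+\sum_{j=3}^nf_j(x,\lambda)\,dx^j .
$$
With a prime denoting $\p_\lambda$, put
\begin{gather*}
Y_f=(f-\lambda f')\p_1+f'\p_2+(\lambda\p_1f-\p_2f)\p_\lambda,\\
[f,h]=(f-\lambda f')\p_1h+f'\p_2h-(h-\lambda h')\p_1f-h'\p_2f .
\end{gather*}
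These are the contact vector fields and the contact bracket of the form $dx^1+\lambda\,dx^2$. They satisfy $\theta(Y_f)=f$ and $[Y_f,Y_h]=Y_{[f,h]}$.

\begin{theorem}\label{T1}
A curve structure is involutive if and only if
\begin{equation}\label{E}
E_{jk}:=\p_jf_k-\p_kf_j-[f_j,f_k]=0,\qquad 3\le j<k\le n .
\end{equation}
These equations are equivalent to the commutativity of the vector fields $X_j=\p_j-Y_{f_j}$. When they hold, the $X_j$ span the Cauchy characteristic distribution $\Pi$ of $\ker\theta$, and the local quotients $Z/\Pi$ are contact threefolds in which the curves $C_x$ are Legendrian.
\end{theorem}

\pf
We have $[X_j,X_k]=-Y_{E_{jk}}$, which gives the second claim. The cone over $Z$ is defined by the functions $H_j=p_j-p_1f_j(x,p_2/p_1)$. Their Hamiltonian fields project to $X_j$, and $\{H_j,H_k\}=-p_1E_{jk}$.

The conormal bundle of an $\alpha$-manifold is a Lagrangian submanifold on which all $H_j$ vanish. Hence the brackets $\{H_j,H_k\}$ vanish on it too, and involutivity implies (\ref{E}).

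Conversely, assume (\ref{E}). The flows of the $H_j$ preserve the cone and the Liouville form, and $\theta(X_j)=0$. The slices $x^3,\dots,x^n={\rm const}$ are transversal to the $X_j$, and $\theta$ restricts to a contact form on them. This proves the last claim. Given a point of $C_x$, choose a Legendrian curve in $Z/\Pi$ through its image, not tangent to the image of $C_x$. The preimage of this curve projects to an $\alpha$-manifold with the required tangent space.
\epf

Contact Lax fields of this form were introduced by Sergyeyev \cite{Se}. The contact threefold for $g=0$ is due to Bryant, see \cite{Br,FK1}.

We need a global form of (\ref{E}). Let $P\subset V^*\ot\OO_C$ be the bundle of affine tangent planes, spanned by $\omega$ and $\omega'$, and let $W=(V^*\ot\OO_C)/P$. The normal bundle of $C$ is $N_C=W\ot L$, and
\begin{equation}\label{P}
0\to L^{-1}\to P\to K^{-1}L^{-1}\to0,\qquad \deg P=-\tau,\qquad \tau:=2d+2g-2 .
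\end{equation}
The vectors $D_j=\pi_*X_j$ span $W^*=P^\perp$. They are dual to the basis $dx^3,\dots,dx^n$ of $W$, and $E_{jk}=D_jf_k-D_kf_j$. The derivative $\p_iu\in H^0(N_C)$ has components $\p_if_j$. Therefore the system $\E$ is
\begin{equation}\label{Eu}
E(u):=\sum_{i=1}^ndx^i\wedge\p_iu=0\quad\text{in }H^0(C_x,\La^2W\ot L).
\end{equation}
This is a homogeneous quasilinear system for finitely many unknown functions. The Jacobi identity gives, for every $u$,
\begin{equation}\label{Bi}
\mathop{\mathfrak S}\limits_{(jkl)}\bigl(\p_jE_{kl}-[f_j,E_{kl}]\bigr)=0,
\end{equation}
where $\mathfrak S$ is the cyclic sum.

\subsection{The symbol}

Regard $S^kV^*$ as polynomials in $x$, and consider the operator $\delta=\sum_idx^i\wedge\p_i$ on $S^\bullet V^*\ot\La^\bullet W$. At each point of $C$ this is the polynomial de Rham complex along the subspace $P^\perp\subset V$. It is exact in positive degrees, and its kernel in degree zero is $S^\bullet P$. Hence $\delta$ identifies
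$$
\W_k:=(S^{k+1}V^*\ot\OO_C)/S^{k+1}P
$$
with the kernel of $\delta$ on $S^kV^*\ot W$. Put
$$
\g_k=H^0(\W_k\ot L),\qquad
\m_k=\ker\bigl(H^1(S^{k+1}P\ot L)\to S^{k+1}V^*\ot H^1(L)\bigr).
$$

\begin{lemma}\label{L1}
For $k\ge1$, the nonempty fibres of $\E_k(C)\to\E_{k-1}(C)$ are affine spaces over $\g_k$, and there is an exact sequence
\begin{equation}\label{seq}
0\to S^{k+1}V^*\ot V\to\g_k\to\m_k\to0 .
\end{equation}
The group $G_k$ acts freely on $\E_k(C)$, and $N_k\le\sum_{j=1}^k\dim\m_j$.
\end{lemma}

\pf
Two $k$-jets of $u$ with the same $(k-1)$-jet differ by an element $\varphi\in S^kV^*\ot H^0(N_C)$. This holds also at singular points of the Hilbert scheme. Adding $\varphi$ changes $E(u)$ by $\delta\varphi+O(|x|^k)$, which proves the first claim.

Next, $H^0(S^mP\ot L)=0$ for $m\ge2$. If $g\ge1$, then by (\ref{P}) this bundle is filtered by the line bundles $K^{-j}L^{1-m}$, $0\le j\le m$, of negative degree. If $g=0$, then $P=\OO_{\PP^1}(2-n)^{\oplus2}$, and $n-1-m(n-2)<0$ because $n\ge4$. Now (\ref{seq}) follows from the cohomology sequence of
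$$
0\to S^{k+1}P\ot L\to S^{k+1}V^*\ot L\to\W_k\ot L\to0 .
$$

The kernel of $G_k\to G_{k-1}$ is the space $S^{k+1}V^*\ot V$ of homogeneous vector fields $\xi$. The lift of $\xi$ to $T^*M$ displaces a covector $p$ by $-\sum_i\p_i\langle p,\xi\rangle\,dx^i$. So $\xi$ translates $k$-jets by $-\delta\xi$, which is nonzero for $\xi\ne0$ by (\ref{seq}). Applying this to the lowest nontrivial term of an element of $G_k$, we see that the action is free. The inequality follows by adding up the dimensions of the fibres.
\epf

\subsection{Nonspecial curves}

Denote by $\Tan(C)$ the surface swept out by the tangent lines of $C$.

\begin{theorem}\label{T2}
Let $C$ be nonspecial, so that $\tau=2n+4g-4$. Near $C$ the following holds.

\noindent{\bf (a)} System (\ref{Eu}) is in involution in the sense of Cartan, with characters
$$
s_1=s_2=s_3=n(n-2)+\tau,\qquad s_j=n(n-j+1)\quad(4\le j\le n).
$$
Every element of $\E_k(C)$ is the jet of an analytic involutive structure.

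\noindent{\bf (b)} For all $k$,
$$
N_k=\sum_{j=1}^k(j+2)\bigl((d+g-1)(j+1)-n\bigr).
$$
Thus involutive structures depend on $2n+4g-4$ functions of 3 variables.

\noindent{\bf (c)} Modulo diffeomorphisms, the characteristic variety of (\ref{Eu}) is $\Tan(C)$. It has degree $\tau$.
\end{theorem}

\pf
Since $\dim C=1$ and $H^1(L)=0$, we have the following fact.
\begin{quote}
$(*)$\quad Every quotient of a direct sum of copies of $L$ has $H^1=0$.
\end{quote}
It applies to $\La^jW\ot L$ and to $\W_k\ot L$. In particular, the Hilbert scheme is smooth near $C$, and the spaces $H^0(\La^2W\ot L)$ and $\g_k$ form vector bundles over it. By Riemann-Roch and (\ref{P}),
\begin{equation}\label{dimm}
\dim\m_k=-\chi(S^{k+1}P\ot L)=\tau\binom{k+2}2-n(k+2),\qquad k\ge1 .
\end{equation}

\noindent{\bf (a)} We first show that every jet in $\E_k(C)$, $k\ge0$, lifts to $\E_{k+1}(C)$. Extend it to a map $u$. Then $E(u)=\varepsilon+O(|x|^{k+1})$ with $\varepsilon\in S^kV^*\ot H^0(\La^2W\ot L)$. The terms of degree $k-1$ in (\ref{Bi}) give $\delta\varepsilon=0$. The sequence of sheaves
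$$
0\to\W_{k+1}\ot L\to S^{k+1}V^*\ot W\ot L\stackrel{\delta}\longrightarrow
\ker\bigl(\delta|_{S^kV^*\ot\La^2W}\bigr)\ot L\to0
$$
is exact, and by $(*)$ it stays exact on global sections. Hence $\varepsilon=\delta\varphi$ for some $\varphi\in S^{k+1}V^*\ot H^0(N_C)$. Subtracting $\varphi$ from the $(k+1)$-jet of $u$ gives the lift. For $k=0$ the same sequence shows that (\ref{Eu}) has constant rank. So all prolongations are smooth affine bundles over one another, and $\E$ is formally integrable.

Now consider the Spencer complexes with terms
$$
S^{m-j}P\ot\La^jV^*\ \subset\ S^{m-j}V^*\ot\La^jV^*\ot\OO_C,\qquad 0\le j\le m,\quad m\ge1 .
$$
The larger complex is exact. A local splitting $V^*\ot\OO_C=P\oplus W$ shows that the smaller one has cohomology only for $j=m$. The quotient complex is therefore exact at all terms $\W_k\ot\La^jV^*$ with $k\ge1$. After twisting by $L$, the kernel at each such term is an image of the preceding term, and so has $H^1=0$ by $(*)$. Thus the Spencer complex $\g_k\ot\La^jV^*$ is exact for $k\ge1$. By Serre's criterion \cite{BCG}, the symbol $\g_1$ is involutive, and so $\E$ is in involution.

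The characters are determined by the identity
$$
\sum_{j=1}^ns_j\binom{k+j-2}{j-1}=\dim\g_k=n\binom{n+k}{k+1}+\tau\binom{k+2}2-n(k+2),
$$
which yields the stated values. Finally, an analytic formally integrable system has an analytic solution through each point of each prolongation \cite{Go}.

\medskip
\noindent{\bf (b)} By (a), no fibre in Lemma \ref{L1} is empty, so $N_k=\sum_{j\le k}\dim\m_j$. Formula (\ref{dimm}) gives the claim, and $N_k=\tau k^3/6+O(k^2)$.

\medskip
\noindent{\bf (c)} A nonzero covector $p$ defines a section $\bar p$ of $W$. Its zero divisor $\Delta_p$ is supported at the points whose tangent lines contain $[p]$. The symbol of (\ref{Eu}) at $p$ is the map $\varphi\mapsto\bar p\wedge\varphi$ on $H^0(W\ot L)$. Its kernel is $\bar p\cdot H^0(L(\Delta_p))$, of dimension $n+\deg\Delta_p$. Diffeomorphisms account for the subspace $\bar p\cdot H^0(L)$, of dimension $n$. The kernel is thus larger exactly when $[p]\in\Tan(C)$. The degree is computed in Lemma \ref{L3}.
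\epf

\noindent{\bf Remark 1.} If $C$ is defined over $\R$, then so are all maps in this proof. Theorem \ref{T2} therefore holds in the real-analytic category as well. For $g=0$ it gives the $2n-4$ functions of \cite{FK1}.

\section{Special curves}\label{sec:sp}

In this section $A=K\ot L^{-1}$ has nonzero sections.

\subsection{Counting involutive structures}

\begin{theorem}\label{T3}
Let $C$ be special.

\noindent{\bf (a)} Involutive structures with fibre $C$ depend at most on functions of 2 variables.

\noindent{\bf (b)} Let $C$ be 3-very ample. If $|A|$ is free and $A\ne\OO$, they depend at most on functions of 1 variable. If $|A|$ defines an immersion of $C$, then $N_k$ is bounded.
\end{theorem}

\pf
Let $q:\PP(P)\to C$ be the ruled surface of tangent lines, and let $\nu:\PP(P)\to\PP(V^*)$ be the natural map. By Lemma \ref{L3}, $\nu$ is finite and birational onto $\Tan(C)$. Define the coherent sheaf
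$$
\Q={\rm coker}\bigl(H^0(A)\ot\OO_{\PP(V^*)}\to\nu_*q^*A\bigr).
$$
By Serre duality, $\m_{m-1}^*$ is the cokernel of
$$
S^mV\ot H^0(A)\to H^0(C,S^mP^*\ot A)=H^0\bigl(\PP(V^*),(\nu_*q^*A)(m)\bigr).
$$
Serre's vanishing theorem then gives
\begin{equation}\label{mQ}
\dim\m_{m-1}=h^0(\Q(m))\qquad\text{for }m\gg0 .
\end{equation}
The fibre $\nu^{-1}[p]$ is the divisor $\Delta_p$. By Nakayama's lemma, $\Q$ vanishes at $[p]$ if and only if the restriction map $H^0(A)\to H^0(A|_{\Delta_p})$ is onto.

\medskip
\noindent{\bf (a)} For a general point of $\Tan(C)$, the divisor $\Delta_p$ is a single reduced point which is not a base point of $|A|$. So the support of $\Q$ has dimension at most one. By (\ref{mQ}), $\dim\m_k=O(k)$, and Lemma \ref{L1} gives $N_k=O(k^2)$.

\medskip
\noindent{\bf (b)} By Lemma \ref{L3}, $\Delta_p$ is a reduced point for $[p]\in\Tan(C)\setminus C$, and $\Delta_p=2c$ for $[p]=c\in C$. If $|A|$ is free and $A\neq\OO$, the support of $\Q$ is therefore the finite set of points where the map defined by $|A|$ is not an immersion. Hence $\dim\m_k$ is bounded. If this set is empty, then $\m_k=0$ for large $k$.
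\epf

The bound in (a) is attained by canonical curves, for which $n=g$ and $d=2g-2$.

\begin{theorem}\label{T4}
Let $C$ be a canonical curve of gonality at least five. Then
$$
(g-1)(k^2+4k)\le N_k\le(g-1)k^2+O(k),
$$
and the lower bound is attained by jets of analytic structures. Thus involutive structures with fibre $C$ depend on $2g-2$ functions of 2 variables.
\end{theorem}

\pf
By Riemann-Roch, the gonality assumption says that $C$ is 3-very ample. Since $A=\OO$, Lemma \ref{L3} shows that $\Q$ is a line bundle on $C$. By (\ref{mQ}), $\dim\m_k=(2g-2)k+O(1)$, which gives the upper bound.

Lemma \ref{L4} provides analytic involutive structures $Z_h$ with pairwise inequivalent $k$-jets, depending polynomially on $h\in\bigoplus_{m=2}^{k+1}H^1(K^{-m})$. This space has dimension
$$
\sum_{m=2}^{k+1}(2m+1)(g-1)=(g-1)(k^2+4k).
$$
As $G_k$ acts freely, the lower bound follows.
\epf

\subsection{The second Gaussian map}

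Let $I_2\subset S^2V$ be the space of quadrics containing $C$. Let $s_a(t)$ be local expressions for a basis of $V=H^0(L)$. Every $Q\in I_2$ satisfies
\begin{equation}\label{Qss}
\sum Q^{ab}s_as_b=0,\qquad\sum Q^{ab}s_as_b'=0,
\end{equation}
where the prime now denotes $\p_t$. The {\it second Gaussian map} is, up to the usual sign,
$$
\mu_2:I_2\to H^0(K^2L^2),\qquad Q\mapsto\sum Q^{ab}s_a's_b' .
$$
Calabri, Ciliberto and Miranda \cite{CCM} proved that $\mu_2$ is surjective for a general canonical curve of genus $g\ge18$.

For an involutive structure, let $D=\ker\theta/\Pi$ be the pull-back to $Z$ of the contact distribution. The curve $C=C_o$ is Legendrian, so there is an exact sequence on $C$,
\begin{equation}\label{D}
0\to K^{-1}\to D\to KL\to0,
\end{equation}
in which $K^{-1}=TC$. Let $e\in H^1(K^{-2}L^{-1})$ be its extension class.

\begin{lemma}\label{L2}
For every $Q\in I_2$, the product $e\cdot\mu_2(Q)\in H^1(L)$ vanishes.
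\end{lemma}

\pf
We must lift $\mu_2(Q)$ to a section of $D\ot KL$. Choose coordinates $(t,y,p)$ on a local quotient $Z/\Pi$ such that the contact form is $dy-p\,dt$ and $C=\{y=p=0\}$. The curve $C_x$ is then given by $y=s(t,x)$, $p=s'(t,x)$, with $s(t,0)=0$. Write $s_a$ and $s_{ab}$ for the $x$-derivatives of $s$ at $x=0$. Since $dy-p\,dt=\sum_a\p_as\,dx^a$ on $Z$, the $s_a$ represent the basis $\p_a$ of $H^0(L)$. Put
$$
\mu=\sum Q^{ab}s_a's_b',\qquad\sigma=\sum Q^{ab}s_{ab},\qquad w=\mu\,\p_p-\sigma\,\p_t .
$$
We claim that $w$ is the required section.

Let $(\tilde t,\tilde y,\tilde p)$ be another such chart, with $d\tilde y-\tilde p\,d\tilde t=\kappa\,(dy-p\,dt)$. This means that
$$
\tilde y_p=\tilde p\,\tilde t_p,\qquad \tilde y_y-\tilde p\,\tilde t_y=\kappa,\qquad
\tilde y_t-\tilde p\,\tilde t_t=-\kappa p .
$$
Restricting these relations and their $p$-derivatives to $C$, we get
$$
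\tilde y_p=0,\qquad\tilde y_y=\kappa,\qquad\tilde p_p=\kappa/\tilde t_t,\qquad
\tilde y_{pp}=\kappa\,\tilde t_p/\tilde t_t .
$$
Now differentiate the identity $\tilde s\bigl(\tilde t(t,s,s'),x\bigr)=\tilde y(t,s,s')$ in $x$ at $x=0$. The first derivatives give $\tilde s_a=\kappa s_a$, and hence $\tilde\mu=\kappa^2\mu/\tilde t_t^{\,2}$ by (\ref{Qss}). Contract the second derivatives with $Q$. By (\ref{Qss}), all products $s_as_b$ and $s_as_b'$ drop out, leaving
$$
\tilde\sigma+2\kappa\,\frac{\tilde t_p}{\tilde t_t}\,\mu=\kappa\sigma+\kappa\,\frac{\tilde t_p}{\tilde t_t}\,\mu .
$$
Along $C$ we have $\p_t=\tilde t_t\,\p_{\tilde t}$ and $\p_p=\tilde t_p\,\p_{\tilde t}+(\kappa/\tilde t_t)\,\p_{\tilde p}$. Substituting, we find $\tilde w=(\kappa/\tilde t_t)\,w$. So $w$ is a global section of $D\ot KL$, and it projects to $\mu_2(Q)$.
\epf

\subsection{Classification of involutive canonical structures}

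We use two classical theorems on canonical curves of genus $g\ge4$, see \cite[Chapter III]{ACGH}. By Noether's theorem, the maps $S^mH^0(K)\to H^0(K^m)$ are onto. By Petri's theorem, the ideal of the curve is generated by quadrics and cubics.

\begin{theorem}\label{T5}
Let $Z$ be an involutive curve structure.

\noindent{\bf (a)} Suppose that every fibre is special and is cut out by cubics as a scheme, and that on every fibre $|A|$ is free and $\mu_2$ is surjective. Then $M$ is locally a complete family of curves in a complex surface $\Sigma$, and $Z$ is the structure of Section \ref{sec:surf}.

\noindent{\bf (b)} Suppose that $C=C_o$ is a canonical curve with surjective $\mu_2$, for instance a general curve of genus $g\ge18$. Then the conclusion of (a) holds near $o$, and $\Sigma$ is symplectic. In particular, $Z$ has the form (\ref{prep}), and it is flat if all its fibres are isomorphic.

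\noindent{\bf (c)} In case (b), the $k$-jet of $Z$ is $G_k$-equivalent to that of the structure $Z_h$ of Appendix \ref{App.B} for exactly one $h\in\bigoplus_{m=2}^{k+1}H^1(K^{-m})$. So $k$-jets of analytic involutive structures with fibre $C$ have exactly $(g-1)(k^2+4k)$ moduli.
\end{theorem}

\pf
\noindent{\bf (a)} We first split (\ref{D}) on each fibre. Let $\xi\in H^0(A)$. By Lemma \ref{L2}, the class
$$
\xi e\in H^1(K^{-1}L^{-2})=H^0(K^2L^2)^*
$$
annihilates the image of $\mu_2$, and so it vanishes. Hence $\xi$ lifts to a section $\hat\xi$ of $D\ot L^{-2}$. For two such sections, $\xi_2\hat\xi_1-\xi_1\hat\xi_2$ lies in $H^0(L^{-3})=0$. The ratio $\hat\xi/\xi$ is therefore independent of $\xi\ne0$. It has no poles because $|A|$ is free, and it splits (\ref{D}).

As $H^0(K^{-2}L^{-1})=0$, the space $H^0(C_x,D\ot K^{-1}L^{-1})$ is one-dimensional for every $x$. By Grauert's theorem the splitting is holomorphic in $x$. We obtain a line subbundle $\ell\subset D$ on $Z$, complementary to the tangent lines of the curves $C_x$.

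Next we show that $\ell$ is constant along $\Pi$. The Lie bracket induces a bundle map $\Pi\ot\ell\to D/\ell$. On a fibre $C$ we have $\Pi\cong W^*$, $\ell\cong KL$ and $D/\ell\cong K^{-1}$, so this map is a section of $N_C\ot K^{-2}L^{-2}$. The bundle $N_C^*\ot L^3$ is globally generated, because $C$ is cut out by cubics. Thus $N_C\ot K^{-2}L^{-2}$ embeds in a sum of copies of $K^{-2}L$. The latter has negative degree, since $d\le2g-2$ for a special curve. Hence the map vanishes.

It follows that the preimage $\F\subset\ker\theta$ of $\ell$ is an integrable distribution of corank two, and $\ker\theta=\F\oplus TC_x$ along each fibre. Choose a smooth submanifold $\Sigma\subset Z$ of real dimension four which contains $C_o$ and is transversal to $\F$. Give it the transverse complex structure of the foliation. The leafwise exponential map of a Hermitian metric defines a projection $\varrho$ from a tubular neighbourhood of $C_o$ onto $\Sigma$. Its fibres are discs in the leaves, so it is a holomorphic submersion.

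For $x$ near $o$, the map $\varrho$ embeds $C_x$ in $\Sigma$ with normal bundle $TZ/\ker\theta=L$. The infinitesimal displacement map $T_xM\to H^0(C_x,L)$ is induced by $\theta$, so it is the given isomorphism. This proves (a).

\medskip
\noindent{\bf (b)} Nearby fibres have degree $2g-2$ and span $\PP^{g-1}$, so they are canonical. By Noether's theorem $\dim I_2$ is constant, and so $\mu_2$ remains surjective. By Petri's theorem, (a) applies.

By adjunction, $\varrho^*K_\Sigma$ is trivial on every $C_x$. Grauert's theorem gives a nowhere vanishing section $\Omega$ of $\varrho^*K_\Sigma$ near $C_o$. This bundle has a flat partial connection $\nabla$ along $\F$. Write $\nabla\Omega=\eta\ot\Omega$, where $\eta$ is a section of $\F^*$. On each fibre, $\pi_*$ identifies $\F$ with the bundle of $\alpha$-hyperplanes, so
$$
0\to K^{-1}\to T_x^*M\ot\OO\to\F^*\to0 .
$$
The map $H^1(K^{-1})\to T^*_xM\ot H^1(\OO)$ is dual to the multiplication $H^0(K)\ot H^0(K)\to H^0(K^2)$. It is injective by Noether's theorem. Therefore $H^0(C_x,\F^*)=T_x^*M$, and $\eta=\pi^*\phi|_\F$ for a unique holomorphic 1-form $\phi$ on $M$.

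As $\nabla$ is flat, $d\phi$ vanishes on every $\alpha$-hyperplane. Equivalently, $d\phi\wedge\omega(\lambda)=0$ for all $\lambda$. The covectors $\omega(\lambda)$ span $T_x^*M$, so $d\phi=0$, and locally $\phi=df$. The section $e^{-f}\Omega$ is then parallel along $\F$. It descends to a nowhere vanishing 2-form on a neighbourhood of $C_o$ in $\Sigma$. The remaining claims follow from Section \ref{sec:surf}.

\medskip
\noindent{\bf (c)} We use the notation of Appendix \ref{App.B}. Scale the symplectic form so that it induces the chosen isomorphism $L\cong K$ on $C$. The curves $U_0,U_1$ are Stein, so they have holomorphic tubular neighbourhoods in $\Sigma$. Integrating the symplectic form along the fibres of these neighbourhoods identifies them symplectically with the germs of $T^*U_0$ and $T^*U_1$.

The transition map fixes the zero section pointwise, so it has the form $(t,y)\mapsto(t+O(y),\,y+O(y^2))$. A field $a(t)y^{m-1}\p_t+b(t)y^m\p_y$ with $m\ge2$ is symplectic if and only if $a'+mb=0$, and then it has the Hamiltonian $a\,y^m/m$. Hence the transition map is, formally in $y$, the time one flow of a Hamiltonian $\sum_{m\ge2}h_m(t)y^m$.

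Changing the two charts by flows of Hamiltonians of degree $m$ in $y$ preserves $h_2,\dots,h_{m-1}$ and alters $h_m$ by an arbitrary coboundary. So we can arrange successively that $h_m\in\B_m$ for $m\le k+1$. The recursion (\ref{rec}) shows that the remaining coefficients do not affect the $k$-jet of the structure. Uniqueness is part of Lemma \ref{L4}.
\epf

\section{Concluding remarks}

\begin{itemize}
\item The example of Section \ref{sec:g4} shows that Theorem \ref{T5}(b) needs some hypothesis on the curve. For $5\le g\le17$ the map $\mu_2$ cannot be surjective, for dimension reasons. We do not know whether the conclusion holds for general curves in this range. Theorem \ref{T4} does apply to them for $g\ge7$.

\item Theorem \ref{T3}(b) gives upper bounds only. As in \cite{FK1}, the existence statements of this paper belong to the analytic category. The smooth category, and singular curves, are not treated here.
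\end{itemize}

\appendix

\section{The tangent developable}\label{App.A}

The facts below are classical in nature, and we prove them for completeness. Recall that $q$ and $\nu$ are the projections of $\PP(P)\subset C\times\PP(V^*)$, and that $\Delta_p$ is the zero divisor of $\bar p\in H^0(W)$.

\begin{lemma}\label{L3}
{\bf (a)} The map $\nu$ is finite and birational onto $\Tan(C)$, which has degree $\tau$. The projection $q$ identifies the scheme $\nu^{-1}[p]$ with $\Delta_p$.

\noindent{\bf (b)} Let $C$ be 3-very ample. Then $\Delta_p$ is a reduced point for $[p]\in\Tan(C)\setminus C$, and $\Delta_p=2c$ for $[p]=c\in C$. The cokernel of $\OO_{\PP(V^*)}\to\nu_*\OO$ is a line bundle on $C$.
\end{lemma}

\pf
\noindent{\bf (a)} The surface $\PP(P)$ is defined by the equation $\bar p=0$, which gives the description of the fibres. They are finite, since the tangent lines of $C$ cannot all pass through one point.

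Let $\gamma(t)$ be a local lift of $C$ to $V^*$. The tangent plane of $\Tan(C)$ is constant along a general line $\langle\gamma,\gamma'\rangle$, and equals $\langle\gamma,\gamma',\gamma''\rangle$. Suppose that $\deg\nu\ge2$. Near a general point, two sheets of $\nu$ then give two foliations of $\Tan(C)$ by tangent lines. If these foliations differ, the tangent plane is constant and $C$ is a plane curve, contrary to $n\ge4$. If they coincide, one moving line touches $C$ at two different moving points. This is impossible, because $\gamma(t)$ is the only point of the line $\langle\gamma,\gamma'\rangle$ whose velocity lies in that line. So $\nu$ is birational, and $\deg\Tan(C)=\deg P^*=\tau$.

\medskip
\noindent{\bf (b)} By assumption, tangent lines at distinct points are disjoint, and $\gamma,\gamma',\gamma'',\gamma'''$ are everywhere independent. So $\Delta_p$ is supported at one point at most, say $t=0$. It has degree at least $r\ge2$ if and only if $p=a(t)\gamma+b(t)\gamma'+O(t^r)$ for some functions $a,b$. Differentiating, we get
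$$
a'\gamma+(a+b')\gamma'+b\gamma''=O(t^{r-1}).
$$
For $r=2$ this forces $b(0)=0$, that is, $[p]\in C$. For $r=3$ it also forces $a(0)=-b'(0)=0$, which is impossible. Conversely, $\gamma(0)=\gamma-t\gamma'+O(t^2)$. This proves the claims on $\Delta_p$, and shows that the cokernel is supported on $C$.

In affine coordinates let $\gamma=(t,\gamma_2(t),\dots,\gamma_{n-1}(t))$ and $\nu(t,s)=\gamma(t)+s\gamma'(t)$. The first component of $\nu$ is $z=t+s$, and the others satisfy
$$
\nu_j-\gamma_j(z)=-\tfrac12\gamma_j''(z)s^2+\tfrac13\gamma_j'''(z)s^3+O(s^4).
$$
Suitable combinations of these functions, with coefficients in $\C\{z\}$, are $s^2+O(s^4)$ and $s^3+O(s^4)$. The local ring of $\PP(V^*)$ therefore maps onto the subring $\C\{z,s^2,s^3\}$ of $\C\{z,s\}$. The cokernel is freely generated by $s$ over $\C\{z\}$, which is the local ring of $C$.
\epf

\section{Canonical structures by symplectic gluing}\label{App.B}

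Let $C$ be a canonical curve of genus $g\ge4$, and fix an isomorphism $L\cong K$, so that $V=H^0(K)$. Take a local coordinate $t$ defined on a disc $|t|<3$. Cover $C$ by $U_0=\{|t|<2\}$ and $U_1=C\setminus\{|t|\le1\}$. For each $m\ge2$, choose a space $\B_m$ of sections of $K^{-m}$ on $U_0\cap U_1$, with Laurent polynomial coefficients, which maps isomorphically onto $H^1(K^{-m})$.

Let $y\,dt$ be the Liouville form of $T^*C$. Given a finite sequence $h=(h_2,h_3,\dots)$ with $h_m\in\B_m$, let $\Phi_h$ be the time one flow of the Hamiltonian $\sum h_m(t)y^m$. It fixes the zero section pointwise. Gluing the germs of $T^*U_0$ and $T^*U_1$ by $\Phi_h$ gives a germ of a symplectic surface $\Sigma_h\supset C$. The unobstructedness of curves in symplectic surfaces is well known; see \cite{KS} for a closely related description of their deformations. We include the argument because we need the jets of the family.

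\begin{lemma}\label{L4}
The deformations of $C$ in $\Sigma_h$ form a smooth complete family of dimension $g$, and so define an analytic involutive structure $Z_h$ with fibre $C$ at $o$. Its $k$-jet is a polynomial function of $h_2,\dots,h_{k+1}$. The $k$-jets of $Z_h$ and $Z_{\bar h}$ are $G_k$-equivalent only if $h_m=\bar h_m$ for all $m\le k+1$.
\end{lemma}

\pf
The map $\Phi_h$ sends the graph of a small 1-form $\alpha$ to the graph of a form $\alpha+R(\alpha)$. Here $R$ has order at least two in $\alpha$, and $h_m$ first appears in its terms of order $m$. Hamiltonian flows preserve the integrals $\oint y\,dt$, so $R(\alpha)$ has zero integral around the annulus $U_0\cap U_1$.

We look for formal power series $\alpha_0,\alpha_1$ in $a\in V$, whose coefficients are holomorphic 1-forms on $U_0$ and $U_1$ respectively, such that
\begin{equation}\label{rec}
\alpha_i=a+O(|a|^2),\qquad\alpha_1-\alpha_0=R(\alpha_0).
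\end{equation}
In each degree $j\ge2$, the right-hand side involves only terms of $\alpha_0$ of lower degree. It has zero residue, hence is a coboundary, because the residue identifies $H^1(K)$ with $\C$. Fixing a linear right inverse of the coboundary map, we solve (\ref{rec}) recursively.

The tangent space at $C$ of the Douady space of $\Sigma_h$ is $H^0(K)$. We have constructed a formal map from $(V,0)$ to this space which is an isomorphism on tangent spaces. So the Douady space is smooth of dimension $g$, with formal coordinate $a$. On $U_i$, the embedding of $C_a$ in $\PP(V^*)$ is given by the derivatives $\p\alpha_i/\p a$. Thus the $k$-jet of $Z_h$ depends polynomially on $h_2,\dots,h_{k+1}$ and on no other coefficients.

Now let $m\le k+1$ be the least index with $h_m\ne\bar h_m$, and suppose that $\psi\in G_k$ relates the two $k$-jets. The series $\alpha_i$ and $\bar\alpha_i$ agree in degrees below $m$, so the two structures have the same $(m-2)$-jet. By the freeness in Lemma \ref{L1}, $\psi={\rm id}+O(|a|^m)$. The two families of abstract curves are therefore isomorphic as deformations of $C$, up to order $m-1$.

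On the other hand, $C_a$ is glued from $U_0$ and $U_1$ by the $t$-component of $\Phi_h(t,\alpha_0(t))$. The gluing maps for $h$ and $\bar h$ differ by the vector field
$$
m\,(h_m-\bar h_m)\,a^{m-1}+O(|a|^m).
$$
Since $H^0(K^{-1})=0$, deformations of $C$ have no automorphisms. Hence $(h_m-\bar h_m)\,a^{m-1}$ vanishes in $H^1(K^{-1})$ for every $a\in V$. By Serre duality, the class of $h_m-\bar h_m$ in $H^1(K^{-m})=H^0(K^{m+1})^*$ annihilates all subspaces $a^{m-1}H^0(K^2)$. These span $H^0(K^{m+1})$ by Noether's theorem. So $h_m=\bar h_m$, a contradiction.
\epf

\end{document}
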